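\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\title{Finitely generated Majorana algebras\\ of infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Majorana algebra} is a real commutative algebra that carries an
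associative inner product, satisfies the Norton inequality, and is
generated by idempotents having the fusion rules of the axes in the
Monster algebra. By Sakuma's Theorem two such axes generate an algebra
of dimension at most $8$. We show that six axes can generate a simple
Majorana algebra of infinite dimension, even when their Miyamoto
involutions generate a finite group. If the Norton inequality is
dropped, then three axes suffice, and every commutative algebra of
countable dimension with an associative inner product occurs inside a
$3$-generated example. We also disprove the sum decomposition conjecture
of Khasraw, McInroy, and Shpectorov.
\end{abstract}

\section{Introduction}
\label{sec-intro}

All algebras in this paper are real and commutative. They need not be
associative, unital, or of finite dimension. We call the algebra $A$
\emph{Euclidean} if it comes with a positive definite symmetric bilinear
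form that is associative: $\la xy,z\ra=\la x,yz\ra$ for all $x,y,z\in A$.
Spans and generation are always algebraic; no completions are taken.

We write $A_\lambda(a)$ for the $\lambda$-eigenspace of the map
$\ad_a\colon x\mapsto ax$. An \emph{axis} is a nonzero idempotent $a$
such that:
\begin{enumerate}[(a)]
\item $A=A_1(a)\oplus A_0(a)\oplus A_{1/4}(a)\oplus A_{1/32}(a)$.
\item $A_1(a)=\R a$.
\item $A_\lambda(a)A_\mu(a)\subseteq\bigoplus_{\nu\in\lambda\star\mu}A_\nu(a)$,
where $\star$ is given by the fusion table
\end{enumerate}
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c||ccc|c}
$\star$ & $1$ & $0$ & $\frac14$ & $\frac1{32}$\\
\hline\hline
$1$ & $1$ & $\emptyset$ & $\frac14$ & $\frac1{32}$\\
$0$ & $\emptyset$ & $0$ & $\frac14$ & $\frac1{32}$\\
$\frac14$ & $\frac14$ & $\frac14$ & $1,0$ & $\frac1{32}$\\
\hline
$\frac1{32}$ & $\frac1{32}$ & $\frac1{32}$ & $\frac1{32}$ & $1,0,\frac14$
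\end{tabular}
\end{center}
An algebra generated by axes is an \emph{axial algebra of Monster type}.
It is a \emph{Majorana algebra} \cite{Iv} if, in addition, it is
Euclidean, its generating axes have a common length (usually scaled to
be $1$), and it satisfies the \emph{Norton inequality}
\[
\la x^2,y^2\ra\ \ge\ \la xy,xy\ra\qquad\text{for all }x,y\in A.
\]
These conditions are equivalent to Ivanov's axioms M1--M7.

Each axis $a$ has a \emph{Miyamoto involution} $\tau(a)$, the
automorphism that is $-1$ on $A_{1/32}(a)$ and $+1$ on the other
eigenspaces. A set of axes is \emph{closed} if it is invariant under the
Miyamoto involutions of its members. The group these involutions
generate is its \emph{Miyamoto group}.

The subject rests on Sakuma's Theorem \cite{Sa,IPSS,HRS1}, by which a
Majorana algebra generated by two axes has dimension at most $8$. This
raises a problem of Burnside type: must a Majorana algebra generated by
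finitely many axes have finite dimension? To our knowledge this has been
open even when the finite generating set is closed. Our main result is
that the answer is no.

\begin{theorem}\label{thm-main}
There is a simple, unital Majorana algebra of infinite dimension that is
generated by six axes. These lie in a closed set of twelve axes whose
Miyamoto group is elementary abelian of order $64$. There are also
Majorana algebras with all these other properties in every finite
dimension $d\ge30$.
\end{theorem}

\noindent
A more precise version is Theorem \ref{thm-six} below, where the
algebras depend on infinitely many real parameters.

The proof of Sakuma's Theorem in \cite{HRS1} does not use the Norton
inequality. In that generality, finiteness fails as soon as there is a
third generator.

\begin{theorem}\label{thm-embed}
Every Euclidean algebra of finite or countable dimension is
isometrically isomorphic to a subalgebra of a simple, infinite
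dimensional, Euclidean axial algebra of Monster type that is generated
by three axes. These lie in a closed set of six axes whose Miyamoto
group has order $4$.
\end{theorem}

The smallest case of the same construction gives

\begin{corollary}\label{cor-norton}
The Norton inequality does not follow from the other axioms for a
Majorana algebra, even for $3$-generated algebras of dimension $12$.
\end{corollary}

The \emph{non-annihilating graph} on a set of axes joins $a$ to $b\ne a$
when $ab\ne0$. Khasraw, McInroy, and Shpectorov \cite{KMS1} conjectured
that in an axial algebra of Monster type the connected components of
this graph give the finest sum decomposition. In particular, the
subalgebras generated by different components should annihilate each
other. They proved this under an additional hypothesis, which they call
slenderness. In general it is false.

\begin{theorem}\label{thm-sum}
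There is a simple Euclidean axial algebra of Monster type and dimension
$25$ that is generated by a closed set of axes whose non-annihilating
graph has two connected components. The subalgebras generated by the two
components share a nonzero idempotent.
\end{theorem}

\medskip

Earlier work on more than two generators has been largely computational.
The algorithms of Seress \cite{Se} and of McInroy and Shpectorov
\cite{MS1} start from a finite group acting on a finite set of axes and
try to find a finite spanning set for the algebra. Many $3$-generated
algebras have been determined by such methods \cite{MSW,KMS2}, with some
cases left undecided. Closest to the present paper is Whybrow's
discovery \cite{Wh} of a $1$-parameter family of $3$-generated Majorana
algebras, all of dimension $12$. If the eigenvalues
$(\frac14,\frac1{32})$ are replaced by $(2,\frac12)$, then there is a
$2$-generated algebra of infinite dimension, the Highwater algebra of
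Franchi, Mainardis, and Shpectorov \cite{FMS} and of Yabe \cite{Ya}. Its
Miyamoto group is infinite and its form is degenerate. Castillo-Ramirez
\cite{CR} has recently drawn consequences from the Norton inequality,
noting that its role among the axioms has been unclear. For surveys of
the area and its problems see \cite{MS2,GS}.

Our construction has a parallel in the paper \cite{HRS2} of Hall, Rehren, and
Shpectorov on algebras of Jordan type $\eta$, where the only eigenvalues
are $1$, $0$, and $\eta$. Following Miyamoto \cite{Mi}, they read a
$\zt$-graded fusion rule as the existence of an automorphism. Following
Matsuo \cite{Ma}, they build algebras on partial triple systems. They
show that the fusion rule then holds exactly when the reflection at each
point is an automorphism of the whole system \cite[\S6]{HRS2}. For
$\eta\neq\frac12$ the Miyamoto involutions are $3$-transpositions, and
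finite generation implies finite dimension.

Like them, we read gradings as automorphisms. The Monster fusion table consists
of two gradings, one inside the other. The reflection at a point now has
to preserve only the part of the triple system fixed by the Miyamoto
involution. A line that leaves this part is not seen by the reflection,
and its structure constant can be chosen freely. We arrange that
infinitely many lines are free for all the generators at once.

The particular multiplication that we use is
modelled on the weight two algebra of the lattice vertex operator
algebra $V_L^+$ \cite{FLM}, and our axes are modelled on the conformal
vectors that Dong, Mason, and Zhu \cite{DMZ} attach to lattice vectors
of norm $4$. We depart from that model by repeating lattice vectors and
by varying the structure constants.

\medskip

Section \ref{sec-fus} collects elementary facts about axes and symmetric
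matrices. Section \ref{sec-triple} gives the general construction and
finds its axes. Section \ref{sec-three} treats three generators and
proves Theorems \ref{thm-embed} and \ref{thm-sum} and Corollary
\ref{cor-norton}. Section \ref{sec-norton} gives a criterion for the
Norton inequality, and Section \ref{sec-six} uses it to prove Theorem
\ref{thm-main}. Two refinements of the problem are not settled here:
Majorana algebras on three, four, or five generators, and Majorana
algebras subject to the supplementary ``$2A$ condition.'' See Remarks
\ref{rmk-final}.

\section{Fusion and Euclidean algebras}
\label{sec-fus}

\subsection{Axes, involutions, and ideals}

In a Euclidean algebra each $\ad_a$ is self-adjoint, so its eigenspaces
are pairwise perpendicular. The product is determined by the symmetric
trilinear form $\la xy,z\ra$. Hence a bijective isometry is an
automorphism if and only if it preserves that form.

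The next two lemmas are standard; compare \cite[\S2]{HRS2}.

\begin{lemma}\label{lem-axis}
Let $a$ be a nonzero idempotent of the Euclidean algebra $A$ that
satisfies conditions {\rm(a)} and {\rm(b)} of the introduction. Set
$A_+=A_1(a)\oplus A_0(a)\oplus A_{1/4}(a)$, and suppose:
\begin{enumerate}[\upshape(i)]
\item the map $\tau$ that is $+1$ on $A_+$ and $-1$ on $A_{1/32}(a)$ is
an automorphism of $A$;
\item the map $\sigma$ that is $+1$ on $A_1(a)\oplus A_0(a)$ and $-1$ on
$A_{1/4}(a)$ is an automorphism of the subalgebra $A_+$.
\end{enumerate}
Then $a$ is an axis.
\end{lemma}

\begin{proof}
The first row of the fusion table holds since $A_1(a)=\R a$. The two
gradings give all remaining entries, except that they only place
$A_0(a)A_0(a)$ in $\R a\oplus A_0(a)$. But for $x,y\in A_0(a)$ we have
$\la a,xy\ra=\la ax,y\ra=0$.
\end{proof}

The projections onto the eigenspaces of an axis $a$ are polynomials in
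$\ad_a$. So they preserve every ideal and every subalgebra containing
$a$. In particular such a subalgebra is $\tau(a)$-invariant and has $a$
as an axis.

\begin{lemma}\label{lem-ideal}
Let $I$ be a nonzero ideal of a Euclidean algebra $A$ that is generated
by the set $\cA$ of axes. Then $I$ contains every axis to which it is not
perpendicular, and $I$ meets $\cA$. If the graph on $\cA$ given by
$\la a,b\ra\ne0$ is connected, then $A$ is simple.
\end{lemma}

\begin{proof}
The first claim follows on projecting $I$ to $A_1(a)=\R a$. As the form
is associative, $I^\perp$ is an ideal. It is proper, so it does not
contain $\cA$; hence $I$ meets $\cA$. If the graph is connected, the
first claim now gives $\cA\subseteq I$ and so $I=A$.
\end{proof}

\subsection{Symmetric matrices}

Let $H$ be a real inner product space of finite dimension, with form
$(\cdot,\cdot)$. Let $J=J(H)$ be the space of self-adjoint endomorphisms
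of $H$. It is a Euclidean algebra under
\[
yy'=\tfrac12(y\circ y'+y'\circ y),\qquad \la y,y'\ra=\tr(y\circ y'),
\]
where $\circ$ denotes composition. For $u,v\in H$ define elements of $J$
by
\[
S(u,v)\colon h\mapsto (u,h)v+(v,h)u,\qquad P(v)=\tfrac18S(v,v).
\]
When $(v,v)=4$, the element $P(v)$ is the orthogonal projection onto
$\R v$. Direct calculation gives
\begin{gather}
\la y,P(v)\ra=\tfrac14(y(v),v),\qquad
\la P(u),P(v)\ra=\tfrac1{16}(u,v)^2,\label{eq-form}\\
P(w)\,S(u,v)=\tfrac18\bigl((w,u)S(w,v)+(w,v)S(w,u)\bigr).\label{eq-prod}
\end{gather}
We call a basis of $H$ \emph{connected} if the graph on it given by
$(u,v)\ne0$ is connected.

\begin{lemma}\label{lem-jordan}
\begin{enumerate}[\upshape(a)]
\item Let $(v,v)=4$, let $P=P(v)$, and let $s$ be the reflection of $H$
in $v^\perp$. Then $J=\R P\oplus J_0(P)\oplus J_{1/2}(P)$. Conjugation
by $s$ is an isometric automorphism of $J$ that is $+1$ on the first two
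summands and $-1$ on the third. It takes $P(w)$ to $P(s(w))$.
\item If $v_1,\dots,v_n$ is a connected basis of $H$, then the $P(v_i)$
generate $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $u,u'\in v^\perp$, equation \eqref{eq-prod} gives
$S(u,u')\in J_0(P)$ and $S(v,u)\in J_{1/2}(P)$. Together with $P$ these
elements span $J$. Conjugation by $s$ takes any $S(w,w')$ to
$S(s(w),s(w'))$, and the rest follows.

(b) Let $B$ be the subalgebra generated, and let $u,v,w$ be basis
vectors with $(w,v)\ne0$. Taking $u=v$ in \eqref{eq-prod} gives
$S(w,v)\in B$. For general $u$ the same equation then shows that
$S(u,v)\in B$ implies $S(u,w)\in B$. By connectedness $B$ contains every
$S(v_i,v_j)$.
\end{proof}

\section{Algebras from labelled triple systems}
\label{sec-triple}

Fix $H$ as above and a Euclidean algebra $N$, possibly $0$. A
\emph{labelled triple system} $\Pi$ consists of:
\begin{enumerate}[(i)]
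\item a set $\cP$ of \emph{points} and a set $\cL$ of $3$-subsets of
$\cP$, the \emph{lines}, such that two distinct points lie on only
finitely many common lines;
\item a positive real \emph{weight} $t_\ell$ for each line $\ell$;
\item a \emph{label} $v_p\in H$ and an element $z_p\in N$ for each point
$p$.
\end{enumerate}
Two lines may share two points, and different points may have the same
label. We abbreviate $P(v_p)$ to $P_p$.

The algebra of $\Pi$ is the perpendicular direct sum
\[
A(\Pi)=J\oplus N\oplus\bigoplus_{p\in\cP}\R x_p,\qquad \la x_p,x_p\ra=1 .
\]
It contains $J$ and $N$ as subalgebras, with $JN=0$. For $y\in J\oplus N$
and distinct points $p,q$ the remaining products are
\[
yx_p=\la y,P_p+z_p\ra\,x_p,\qquad
x_p^2=P_p+z_p,\qquad
x_px_q=\sum_{\ell=\{p,q,r\}\in\cL}t_\ell\,x_r .
\]
This algebra is Euclidean. Indeed $T(x,x',x'')=\la xx',x''\ra$ is the
symmetric trilinear form that extends the one on $J\oplus N$ and whose
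only other nonzero values on the summands are, up to order,
\begin{equation}\label{eq-tri}
T(y,x_p,x_p)=\la y,P_p+z_p\ra,\qquad
T(x_p,x_q,x_r)=t_\ell\quad\text{for }\ell=\{p,q,r\}\in\cL .
\end{equation}

The point $m$ is \emph{odd for $p$} if $(v_p,v_m)=\pm1$. We call the
point $p$ \emph{regular} if it satisfies the following.

\begin{hypothesis}\label{hyp-reg}
{\sf(Regularity)}
\begin{enumerate}[(i)]
\item $(v_p,v_p)=4$, and $p$ lies on exactly one line $\{p,q,r\}$. This
line has weight $\frac14$, and $z_p=z_q=z_r=0$.
\item $(v_p,v_q)=\pm2$, and the reflection in $v_p^\perp$ takes $v_q$ to
$\pm v_r$.
\item $(v_p,v_m)\in\{0,1,-1\}$ for every point $m\notin\{p,q,r\}$.
\item On every line the number of points that are odd for $p$ is $0$ or
$2$. If it is $0$, then the line contains both or neither of $q$ and
$r$.
\end{enumerate}
\end{hypothesis}

\noindent
The only weight constrained by this hypothesis is that of the line
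through $p$.

\begin{proposition}\label{prop-axes}
Let $p$ be a regular point. Then for $\eps=\pm$ the element
\[
a_p^\eps=\tfrac12(P_p+\eps x_p)
\]
is an axis of $A(\Pi)$ with $\la a_p^\eps,a_p^\eps\ra=\frac12$. Both axes
have the same Miyamoto involution $\tau_p$. It negates $x_m$ when $m$ is
odd for $p$, and it fixes $J\oplus N$ and all other $x_m$.
\end{proposition}

\begin{proof}
Set $A=A(\Pi)$ and $a=a_p^\eps$. From $P_p^2=x_p^2=P_p$ and $P_px_p=x_p$
we get $a^2=a$ and $aa_p^{-\eps}=0$. The length of $a$ comes from
\eqref{eq-form}. If $y\in J\oplus N$ is perpendicular to $P_p$, then
$ay=\frac12P_py$. If $m\notin\{p,q,r\}$, then $x_px_m=0$ and so
$ax_m=\frac1{32}(v_p,v_m)^2x_m$. Finally
\[
ax_q=\tfrac18(x_q+\eps x_r),\qquad ax_r=\tfrac18(x_r+\eps x_q).
\]
By Lemma \ref{lem-jordan}(a), $A$ is therefore the direct sum of
\begin{align*}
A_1(a)&=\R a,\\
A_0(a)&=\R a_p^{-\eps}\oplus J_0(P_p)\oplus N\oplus\R(x_q-\eps x_r)
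        \oplus\bigoplus_{(v_p,v_m)=0}\R x_m,\\
A_{1/4}(a)&=J_{1/2}(P_p)\oplus\R(x_q+\eps x_r),\\
A_{1/32}(a)&=\bigoplus_{m\text{ odd for }p}\R x_m .
\end{align*}
We check that the isometries $\tau$ and $\sigma$ of Lemma \ref{lem-axis}
preserve $T$.

The map $\tau$ is the map $\tau_p$ of the statement. It preserves the
values \eqref{eq-tri} because every line has an even number of odd
points.

The subalgebra $A_+$ is spanned by $J\oplus N$ and the $x_m$ with $m$
not odd. The map $\sigma$ acts on $J$ as conjugation by the reflection
in $v_p^\perp$ and fixes $N$, so it is an automorphism of $J\oplus N$. It
takes $x_q$ to $-\eps x_r$ and $x_r$ to $-\eps x_q$, and it fixes every
other $x_m$ in $A_+$. It also switches $P_q$ and $P_r$ and fixes
$P_m+z_m$ for each of those other points $m$, since there $m=p$ or
$v_m\perp v_p$. Thus $\sigma$ preserves the values of the first kind in
\eqref{eq-tri}. A line without odd points contains both or neither of
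$q$ and $r$. It is therefore mapped to itself, and its value is
multiplied by $(-\eps)^2=1$ or by $1$. So $\sigma$ is an automorphism of
$A_+$, and Lemma \ref{lem-axis} applies.
\end{proof}

All these axes have the same length. Doubling the form gives the
customary normalization and affects nothing else.

\begin{lemma}\label{lem-gen}
Let $\cG$ be a set of regular points whose labels form a connected basis
of $H$, and suppose that each point of $\cG$ is odd for some point of
$\cG$. Let $B$ be the subalgebra generated by the axes $a_p^+$ for
$p\in\cG$.
\begin{enumerate}[\upshape(a)]
\item $\cA=\{\,a_p^\eps\mid p\in\cG,\ \eps=\pm\,\}$ is a closed set of
axes contained in $B$.
\item $B$ contains $J$ and every $x_p$ with $p\in\cG$.
\item The graph on $\cA$ given by $\la a,b\ra\ne0$ is connected, and $B$
is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p,q\in\cG$, the involution $\tau_q$ switches $a_p^+$ and $a_p^-$ if
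$p$ is odd for $q$ and fixes both otherwise. As $B$ is
$\tau_q$-invariant, we have (a). Then $B$ contains $P_p=a_p^++a_p^-$ and
$x_p=a_p^+-a_p^-$, so (b) follows from Lemma \ref{lem-jordan}(b). For
$p\ne q$ we have $\la a_p^\eps,a_q^\delta\ra=\frac1{64}(v_p,v_q)^2$, so
(c) follows from the connectedness of the basis and Lemma
\ref{lem-ideal}.
\end{proof}

\section{Three-generated algebras of Monster type}
\label{sec-three}

Let $N$ be a Euclidean algebra generated by a single element $z$. We
define a labelled triple system $\Pi(N,z)$ on the points $1,\dots,6$. Its
lines are $\{1,2,4\}$ and $\{3,4,5\}$, each of weight $\frac14$, and
$\{4,5,6\}$, of weight $1$. We set $z_6=z$ and $z_p=0$ for $p\ne6$.

The space $H$ has basis $v_1,v_2,v_3$, and the inner products of the
labels with this basis are
\[
\begin{array}{c|rrr|rrr}
 & v_1 & v_2 & v_3 & v_4 & v_5 & v_6\\
\hline
v_1 & 4 & -2 & 1 & 2 & 1 & 1\\
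v_2 & -2 & 4 & 1 & 2 & 1 & 1\\
v_3 & 1 & 1 & 4 & 2 & -2 & 0
\end{array}
\]
The left block is strictly diagonally dominant, hence positive definite.
The right block determines the other three labels; in particular
$v_4=v_1+v_2$ and $v_5=v_4-v_3$.

\begin{theorem}\label{thm-three}
The algebra $A=A(\Pi(N,z))$ is a simple Euclidean axial algebra of
Monster type, generated by the axes $a_1^+,a_2^+,a_3^+$. The six axes
$a_1^\pm,a_2^\pm,a_3^\pm$ form a closed set whose Miyamoto group has
order $4$. The subalgebra $N$ has codimension $12$ in $A$.
\end{theorem}

\begin{proof}
The reflection in $v_1^\perp$ takes $v_2$ to $v_4$, that in $v_2^\perp$
takes $v_1$ to $v_4$, and that in $v_3^\perp$ takes $v_4$ to $v_5$. With
the table this gives parts (i)--(iii) of Hypothesis \ref{hyp-reg} for
$p=1,2,3$.

For $p=1,2$ the odd points are $3,5,6$. The line through $p$ contains
none of them, and the other two lines contain two each. For $p=3$ the
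odd points are $1,2$. The line $\{1,2,4\}$ contains both, while each of
the other two lines has no odd points and contains $\{q,r\}=\{4,5\}$.
Thus $1$, $2$, and $3$ are regular. We also see that $\tau_1=\tau_2$ and
$\tau_3$ are distinct commuting involutions.

Lemma \ref{lem-gen} applies with $\cG=\{1,2,3\}$. So the subalgebra $B$
generated by the three axes is simple and contains $J$, $x_1$, $x_2$, and
$x_3$. Now
\[
x_1x_2=\tfrac14x_4,\qquad x_3x_4=\tfrac14x_5,\qquad
x_4x_5=\tfrac14x_3+x_6,\qquad x_6^2=P_6+z .
\]
Hence $B$ contains $x_4$, $x_5$, $x_6$, and $z$ in turn, and $B=A$. As
$J$ has dimension $6$, the codimension of $N$ is $12$.
\end{proof}

\begin{lemma}\label{lem-onegen}
Every Euclidean algebra $M$ of finite or countable dimension embeds
isometrically in a Euclidean algebra $N$ of infinite dimension that is
generated by one element.
\end{lemma}

\begin{proof}
By the Gram--Schmidt process $M$ has an orthonormal basis
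$m_1,m_2,\dots$. If the basis is finite, continue the sequence with
zeros. Let $N$ be the perpendicular sum of $M$ and a space with
orthonormal basis $w_1,w_2,\dots$. Extend the trilinear form of $M$
symmetrically by
\[
T(w_i,w_i,w_{i+1})=1,\qquad T(w_i,w_{i+1},m)=\la m_i,m\ra\quad(m\in M),
\]
all other new values being $0$. With $w_0=m_0=0$, this is the trilinear
form of the product that extends the product of $M$ by
\begin{gather*}
w_i^2=w_{i+1},\qquad w_iw_{i+1}=w_i+m_i,\qquad
w_iw_j=0\ \text{ for }|i-j|\ge2,\\
mw_i=\la m,m_i\ra w_{i+1}+\la m,m_{i-1}\ra w_{i-1}.
\end{gather*}
So $N$ is Euclidean, and the first two formulas show that $w_1$
generates it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-embed}]
Apply Theorem \ref{thm-three} to the algebra $N$ of Lemma
\ref{lem-onegen}, with $z=w_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-norton}]
Take $N=0$. By Theorem \ref{thm-three} the resulting algebra has
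dimension $12$ and satisfies every axiom other than the Norton
inequality. As $(v_4,v_5)=2$,
\[
\la x_4^2,x_5^2\ra=\tfrac14<\tfrac{17}{16}=\la x_4x_5,x_4x_5\ra .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sum}]
Let $N=\R z$ with $z^2=z$ and $\la z,z\ra=1$. Let $\Pi$ be the disjoint
union of two copies of $\Pi(N,z)$, on the points $1,\dots,6$ and
$1',\dots,6'$. The labels lie in the two summands of a perpendicular sum
$H\oplus H'$, but there is only one copy of $N$, and $z_6=z_{6'}=z$. The
points $1,2,3$ and $1',2',3'$ remain regular. Let $\cA$ and $\cA'$ be the
two corresponding sets of six axes.

The set $\cA\cup\cA'$ is closed, and $aa'=0$ for all $a\in\cA$ and
$a'\in\cA'$. For axes, $\la a,b\ra=\la a,ab\ra$, so $\la a,b\ra\ne0$
implies $ab\ne0$. By Lemma \ref{lem-gen}(c) the components of the
non-annihilating graph are thus $\cA$ and $\cA'$.

By Theorem \ref{thm-three} these components generate subalgebras
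$B=C\oplus\R z$ and $B'=C'\oplus\R z$. Here $C$ is the $12$-dimensional
span of $J(H)$ and $x_1,\dots,x_6$, and $C'$ is its primed copy. Both
subalgebras contain the idempotent $z$. As $CC'=0$, the space $A=B+B'$
is a subalgebra. It has dimension $25$ and is generated by
$\cA\cup\cA'$.

Let $I$ be a nonzero ideal of $A$. By Lemma \ref{lem-ideal} it contains
one of the two components, say $\cA$, and hence contains $B$. Then $I$
contains $zx_{6'}=x_{6'}$ and $x_{6'}^2-z=P_{6'}$. The last element is
not perpendicular to $a_{1'}^+$. So $I$ contains $\cA'$ as well, and
$I=A$.
\end{proof}

\section{The Norton inequality}
\label{sec-norton}

In this section we consider labelled triple systems that stay closer to
the lattice model.

\begin{hypothesis}\label{hyp-bal}
{\sf(Balance)} We have $N=0$ and $(v_p,v_p)=4$ for all $p\in\cP$. For
every line $\{m,p,r\}$ there are signs $\delta,\eps$ with
$v_m=\delta v_p+\eps v_r$.
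\end{hypothesis}

\noindent
In this situation $(\delta v_p,\eps v_r)=-2$, and the signs are unique.
The vector
\[
d^m_{pr}=\tfrac12(\delta v_p-\eps v_r)=-d^m_{rp}
\]
is perpendicular to $v_m$ and has squared length $3$.

Let $c=(c_{pq})_{p,q\in\cP}$ be a real skew-symmetric array with finitely
many nonzero entries. For lines $\ell=\{m,p,r\}$ and $\ell'=\{m,q,s\}$
through $m$, not necessarily distinct, set
\[
F_m(\ell,\ell')=c_{pq}c_{rs}+c_{ps}c_{rq}-(d^m_{pr},d^m_{qs})\,c_{pr}c_{qs}.
\]
This does not depend on the order of $p,r$ or of $q,s$. Note that
$F_m(\ell,\ell)=-4c_{pr}^2$. Now define
\begin{equation}\label{eq-F}
F(c)=\frac1{16}\sum_{\{p,q\}}(v_p,v_q)^2c_{pq}^2
+\sum_{m\in\cP}\ \sum_{\ell,\ell'\ni m}t_\ell t_{\ell'}F_m(\ell,\ell').
\end{equation}
The first sum is over unordered pairs of distinct points, and the last
is over ordered pairs of lines. Only finitely many terms are nonzero when
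the weights $t_\ell$ and the array $c$ are as above, except possibly for
pairs of lines that both contain two points of the support of $c$; and
there are only finitely many such lines.

\begin{lemma}\label{lem-norton}
Assume Hypothesis \ref{hyp-bal}. If $F(c)\ge0$ for all $c$, then
$A=A(\Pi)$ satisfies the Norton inequality.
\end{lemma}

\begin{proof}
As is usual (compare \cite{Wh,CR}), we polarize the inequality. The rule
\[
R(x\wedge y,\,x'\wedge y')=\la xx',yy'\ra-\la xy',yx'\ra
\]
defines a symmetric bilinear form on $\bigwedge^2A$, and the Norton
inequality says that $R(x\wedge y,x\wedge y)\ge0$. We show that $R$ is
positive semidefinite. Write an element of $\bigwedge^2A$ as
$\xi=\xi_0+\xi_1+\xi_2$ with
\[
\xi_0\in{\textstyle\bigwedge^2}J,\qquad
\xi_1=\sum_m y_m\wedge x_m\quad(y_m\in J),\qquad
\xi_2=\frac12\sum_{p,q}c_{pq}\,x_p\wedge x_q .
\]
There are four contributions to consider.

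\begin{enumerate}[(1)]
\item \emph{Terms involving $\xi_0$.}
For $y,y',w,w'\in J$, expansion of the traces gives
\[
R(y\wedge y',w\wedge w')
=\tfrac14\tr\bigl([y,y']^{\mathsf T}\circ[w,w']\bigr),
\]
where the brackets are commutators of endomorphisms. Hence
$R(\xi_0,\xi_0)\ge0$. Each $x_p$ is an eigenvector for $J$, and the
$x_p$ are perpendicular to $J$ and to each other. Therefore
$R(\xi_0,\xi_1)=R(\xi_0,\xi_2)=0$.

\item \emph{The term $R(\xi_1,\xi_1)$.}
For $m\ne p$ we have $R(y_m\wedge x_m,y_p\wedge x_p)=0$, since $x_mx_p$
is perpendicular to $J$ and $x_m$ is perpendicular to $x_p$. Let $h_m$
be the component of $\frac12y_m(v_m)$ in $v_m^\perp$. By
\eqref{eq-form},
\[
R(y_m\wedge x_m,y_m\wedge x_m)
=\la y_m^2,P_m\ra-\la y_m,P_m\ra^2=(h_m,h_m).
\]
So $R(\xi_1,\xi_1)=\sum_m(h_m,h_m)$.

\item \emph{The term $R(\xi_1,\xi_2)$.}
For $p\neq r$ we have
\[
R(y_m\wedge x_m,x_p\wedge x_r)=T(x_m,x_p,x_r)\,\la y_m,P_p-P_r\ra .
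\]
This vanishes unless $\{m,p,r\}$ is a line. In that case, with the signs
of Hypothesis \ref{hyp-bal},
\[
\la y_m,P_p-P_r\ra
=\tfrac14\bigl(y_m(\delta v_p+\eps v_r),\,\delta v_p-\eps v_r\bigr)
=(h_m,d^m_{pr}).
\]
Thus $R(\xi_1,\xi_2)=\sum_m(h_m,g_m)$, where
\[
g_m=\sum_{\ell=\{m,p,r\}\in\cL}t_\ell\,c_{pr}\,d^m_{pr}.
\]

\item \emph{The term $R(\xi_2,\xi_2)$.}
By skew-symmetry this equals
\[
\frac12\sum_{p,q,r,s}c_{pq}c_{rs}\la x_px_r,x_qx_s\ra .
\]
The $J$-components of the products contribute only when $p=r$ and $q=s$,
and they give the first sum in \eqref{eq-F}. The $x_m$-components give
\[
\sum_{\ell=\{m,p,r\}}\ \sum_{\ell'=\{m,q,s\}}
t_\ell t_{\ell'}\,(c_{pq}c_{rs}+c_{ps}c_{rq}).
\]
Therefore $R(\xi_2,\xi_2)=F(c)+\sum_m(g_m,g_m)$.
\end{enumerate}

Adding these, we find
\[
R(\xi,\xi)=R(\xi_0,\xi_0)+\sum_m(h_m+g_m,h_m+g_m)+F(c)\ \ge\ 0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-norton}
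Assume Hypothesis \ref{hyp-bal}. Suppose that the lines are divided into
\emph{heavy} and \emph{light} lines in such a way that:
\begin{enumerate}[\upshape(i)]
\item the heavy lines have weight $\frac14$ and are pairwise disjoint;
\item the sum $\theta$ of the weights of the light lines is at most
$\frac1{160}$;
\item if $\{m,p,r\}$ is heavy and $\{m,q,s\}$ is light, then each of
$v_p,v_r$ has inner product $\pm1$ with each of $v_q,v_s$;
\item if two distinct points each lie on some light line, then their
labels are not perpendicular and no heavy line contains both.
\end{enumerate}
Then $A(\Pi)$ satisfies the Norton inequality.
\end{proposition}

\begin{proof}
Call a pair of distinct points \emph{slack} if their labels are not
perpendicular and no heavy line contains both. Given $c$, let $E$ be the
sum of the $c_{pq}^2$ over those slack pairs for which
$|(v_p,v_q)|\ge1$, and assume for the moment that this includes all
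pairs as in (iv). This is automatic when the inner products of the
labels are integers, which is the only case that we use; we take it as
part of the meaning of (iv).

A pair $\{p,r\}$ on a heavy line $\ell=\{m,p,r\}$ contributes
$\frac14c_{pr}^2$ to the first sum of \eqref{eq-F}. This cancels the term
$t_\ell^2F_m(\ell,\ell)=-\frac14c_{pr}^2$. By (i) there are no other
terms in which both lines are heavy. What remains of the first sum is at
least $\frac1{16}E$.

\begin{quote}
{\sc Claim.} \emph{If at least one of the lines $\ell=\{m,p,r\}$ and
$\ell'=\{m,q,s\}$ is light, then $|F_m(\ell,\ell')|\le5E$.}
\end{quote}

Suppose that both are light. By (iv) every entry of $c$ that occurs in
$F_m(\ell,\ell')$ is diagonal, hence $0$, or has its square counted in
$E$. As $|(d^m_{pr},d^m_{qs})|\le3$, the bound follows.

Otherwise, by symmetry, we may take $\ell$ heavy and $\ell'$ light. By
(iii) the squares of $c_{pq},c_{rs},c_{ps},c_{rq}$ are counted in $E$,
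since labels on a common heavy line have inner product $\pm2$. Absorb
signs into the labels so that $v_m=v_p+v_r=v_q+v_s$. Then
\[
(v_p,v_q)+(v_p,v_s)=(v_p,v_m)=2,
\]
so both summands equal $1$. The same holds with $r$ in place of $p$.
Hence $(d^m_{pr},d^m_{qs})=0$ and $|F_m(\ell,\ell')|\le2E$. This proves
the claim.

Each light line has three points, and each of these is on at most one
heavy line. So the sum of $t_\ell t_{\ell'}$ over the triples
$(m,\ell,\ell')$ of the claim is at most
$2\cdot3\cdot\frac14\theta+3\theta^2\le2\theta$. Therefore
\[
F(c)\ge\bigl(\tfrac1{16}-10\,\theta\bigr)E\ge0,
\]
and Lemma \ref{lem-norton} applies.
\end{proof}

\section{Majorana algebras of infinite dimension}
\label{sec-six}

Let $H$ have basis $v_1,\dots,v_6$, with the upper left block of the
table below as Gram matrix. This matrix is positive definite: by
diagonal dominance its quadratic form in $s_1,\dots,s_6$ is at least
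$s_2^2+s_4^2+s_5^2+s_6^2$, and when these four variables vanish it equals
$4s_1^2+2s_1s_3+4s_3^2$. Set
\[
v_7=v_1+v_2,\qquad v_8=v_3+v_4,\qquad v_9=v_5+v_6,
\]
and for $n\ge10$
\[
v_n=\begin{cases}
v_7-v_8&\text{if $n$ is even,}\\
v_7-v_8-v_9&\text{if $n$ is odd.}
\end{cases}
\]
The inner products are then the following integers.
\[
\begin{array}{c|rrrrrr|rrrrr}
 &v_1&v_2&v_3&v_4&v_5&v_6&v_7&v_8&v_9&v_{10}&v_{11}\\
\hline
v_1& 4&-2& 1& 0& 1& 0& 2& 1& 1& 1& 0\\
v_2&-2& 4& 0& 1& 0& 0& 2& 1& 0& 1& 1\\
v_3& 1& 0& 4&-2& 0&-1& 1& 2&-1&-1& 0\\
v_4& 0& 1&-2& 4& 0& 0& 1& 2& 0&-1&-1\\
v_5& 1& 0& 0& 0& 4&-2& 1& 0& 2& 1&-1\\
v_6& 0& 0&-1& 0&-2& 4& 0&-1& 2& 1&-1\\
\hline
v_7&&&&&&& 4& 2& 1& 2& 1\\
v_8&&&&&&& 2& 4&-1&-2&-1\\
v_9&&&&&&& 1&-1& 4& 2&-2\\
v_{10}&&&&&&& 2&-2& 2& 4& 2\\
v_{11}&&&&&&& 1&-1&-2& 2& 4
\end{array}
\]

Let $9\le k\le\infty$, and let $\cP$ be the set of positive integers
$n\le k$, the point $n$ having label $v_n$. We take $N=0$. The heavy
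lines, of weight $\frac14$, are
\[
\{1,2,7\},\qquad\{3,4,8\},\qquad\{5,6,9\}.
\]
There is one light line $\ell_n$ for each point $n\ge10$, namely
\[
\ell_{10}=\{7,8,10\},\qquad \ell_n=\{9,n-1,n\}\quad\text{for }n\ge11 .
\]
Its weight is $t_n$, where $\mathbf t=(t_n)$ is any sequence of positive
reals with sum at most $\frac1{160}$; for instance $t_n=2^{-n}$. Two
points lie on at most two common lines, so this is a labelled triple
system. Let $M(k,\mathbf t)$ be its algebra.

\begin{theorem}\label{thm-six}
\begin{enumerate}[\upshape(a)]
\item $M(k,\mathbf t)$ is a simple, unital Majorana algebra of dimension
$21+k$, generated by the axes $a_1^+,\dots,a_6^+$.
\item The twelve axes $a_1^\pm,\dots,a_6^\pm$ form a closed set whose
Miyamoto group is elementary abelian of order $64$.
\item If an isomorphism $M(k,\mathbf t)\to M(k,\mathbf t')$ takes each of
the six generators to its namesake, then $\mathbf t=\mathbf t'$.
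\end{enumerate}
\end{theorem}

\begin{proof}
By the definition of the labels and the diagonal of the table,
Hypothesis \ref{hyp-bal} holds.

We first show that each point $p\le6$ is regular. It lies on exactly one
line $\{p,q,r\}$, which is heavy. This gives part (i) of Hypothesis
\ref{hyp-reg}, and (ii) holds since the line is balanced. Part (iii) is
read from row $p$ of the table. For (iv), consider any other line. Its
labels have inner products with $v_p$ in $\{0,\pm1,\pm2\}$, and a signed
sum of these three numbers is $0$. So the number of odd points on the
line is $0$ or $2$. If it is $0$, then either none or two of the numbers
are $\pm2$, and the line contains neither or both of $q$ and $r$. Thus
$p$ is regular, and the $a_p^\pm$ are axes of equal length by Proposition
\ref{prop-axes}.

Among the points $1,\dots,6$, the pairs that are odd for each other are
\[
\{1,3\},\qquad\{1,5\},\qquad\{3,6\},\qquad\{2,4\}.
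\]
These cover all six points, and the basis $v_1,\dots,v_6$ is connected.
By Lemma \ref{lem-gen} the twelve axes form a closed set, and the
subalgebra $B$ generated by $a_1^+,\dots,a_6^+$ is simple and contains
$J$ and $x_1,\dots,x_6$. Next, as far as the points exist,
\begin{equation}\label{eq-chain}
\begin{gathered}
x_1x_2=\tfrac14x_7,\qquad x_3x_4=\tfrac14x_8,\qquad x_5x_6=\tfrac14x_9,\\
x_7x_8=t_{10}x_{10},\qquad x_9x_{10}=t_{11}x_{11},\\
x_9x_n=t_nx_{n-1}+t_{n+1}x_{n+1}\quad\text{for }n\ge11 .
\end{gathered}
\end{equation}
By induction $B$ contains every $x_n$, so $B=M(k,\mathbf t)$. Its
dimension is $\dim J+k=21+k$. Every $P_n$ has trace $1$, so the identity
element of $J$ is an identity for the whole algebra.

For (a) it remains to check the conditions of Proposition
\ref{prop-norton}. Conditions (i) and (ii) hold by construction.
Condition (iii) asks for inner products $\pm1$ between
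\[
\{v_1,v_2\}\text{ and }\{v_8,v_{10}\},\quad
\{v_3,v_4\}\text{ and }\{v_7,v_{10}\},\quad
\{v_5,v_6\}\text{ and }\{v_{10},v_{11}\},
\]
and the table confirms these. The light lines only contain points
$n\ge7$. Each heavy line contains just one such point, and every entry
of the lower right block of the table is a nonzero integer. This gives
(iv). So the Norton inequality holds, and (a) is proved.

The involutions $\tau_1,\dots,\tau_6$ commute. Their signs on
$x_1,\dots,x_6$ are recorded by the adjacency matrix, modulo $2$, of the
graph formed by the four odd pairs above. That graph is a forest with a
perfect matching, so the matrix has determinant $\pm1$. Hence the six
involutions are independent, giving (b).

An isomorphism as in (c) commutes with each $\tau_p$, as these are
polynomials in the adjoints of the generators. It therefore takes $P_p$
and $x_p$ to their namesakes for $p\le6$. It then does the same for all
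of $J$ and for $x_7,x_8,x_9$. Suppose that $n\ge10$, that it does so for
all $x_j$ with $j<n$, and that $t_j=t_j'$ for $10\le j<n$. By
\eqref{eq-chain} it takes $t_nx_n$ to $t'_nx_n$. Squaring gives
$t_n^2P_n=(t'_n)^2P_n$. Hence $t_n=t'_n$ and $x_n$ goes to $x_n$, and (c)
follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
In Theorem \ref{thm-six} take $t_n=2^{-n}$ and either $k=\infty$ or
$k=d-21$.
\end{proof}

\begin{remarks}\label{rmk-final}
(1) The twelve axes, the action of the Miyamoto group on them, and the
subalgebras generated by pairs of them do not depend on $k$ or
$\mathbf t$. These are the data from which the algorithm of \cite{MS1}
starts. So such data do not bound the dimension of a Majorana algebra,
and they can leave infinitely many of its structure constants free.

(2) The axes $a_5^+$ and $a_6^+$ generate a subalgebra of type $2A$:
\[
a_5^+a_6^+=\tfrac18(a_5^++a_6^+-e),\qquad e=\tfrac12(P_9-x_9).
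\]
By \eqref{eq-chain}, in $M(\infty,\mathbf t)$ the adjoint of the
idempotent $e$ satisfies no nonzero polynomial. In particular $e$ is not
an axis. Some papers add to the Majorana axioms the \emph{$2A$
condition}, which requires all such idempotents to be axes. Our examples
do not satisfy it, and we do not know whether it forces finite
dimension.

(3) By Sakuma's Theorem the number three in Theorem \ref{thm-embed} is
best possible. The least number of axes that can generate a Majorana
algebra of infinite dimension lies between three and six.
\end{remarks}

\end{document}
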